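\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\begin{document}

\title{Dense double-lattice packings of arbitrary convex solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every convex body in three-dimensional space has a double-lattice
packing with packing fraction at least $9/20$. The best previous bound valid for
all convex solids, even with arbitrary rotations allowed, was
$\sqrt3/6\approx0.2887$. The packings are transitive and have two bodies in the
repeating unit. They consist of parallel columns, which interlock after sliding
along their common direction. We also show that every convex solid has a lattice
packing with packing fraction greater than $1/4$.
\end{abstract}

\section{Introduction}

What fraction of space can always be filled with congruent copies of a convex
body, whatever its shape? In the plane, G.~and W.~Kuperberg showed that double
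lattices always achieve $\sqrt3/2$ \cite{KK}. In space, a conjecture attributed
to Ulam says that the answer is $\pi/\sqrt{18}\approx0.7405$ (see \cite{Kallus}),
but the proved bounds are far lower. In their survey \cite[Sections 5 and 8]{BK},
A.~Bezdek and W.~Kuperberg point out that no good general bound is known, and they
raise the problem of estimating the least lattice and double-lattice packing
fractions. The bound they record is $\sqrt3/6$. It follows by stacking the bodies
in columns and arranging the columns by the planar theorem, and we know of no
later improvement. Better bounds are available for special classes, such as
centrally symmetric bodies \cite{Smith}, cones \cite{BK} and tetrahedra
\cite{KEG} (see Table 2). Here we prove the bound $9/20$ for all convex solids.

Our construction develops two features of the tetrahedron packings of Kallus,
Elser and Gravel \cite{KEG}. First, the bodies of opposite orientation in a
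spatial double lattice are controlled entirely by the inversion centers, which
form a half-scale copy of the lattice. Second, parts of such a packing may slide
past each other at no cost in density. We arrange for whole columns to slide.
This gives three free parameters, which we use to steer the inversion centers
out of the body. A topological argument supplies a direction in which the columns
have a nearly symmetric cross section.

\section{Double lattices of interlocking columns}

\begin{table}
\centering
\begin{tabular}{|l|l|}
\hline
body & $K\subset\mathbb R^2\times\mathbb R$, with projection $P\subset\mathbb R^2$\\
 & and longest vertical chord of length $1$\\
\hline
parameters & $\kappa=|K|/|P|$, \quad $\lambda=5\kappa/3$\\
\hline
planar lattice & $L$, with $P+L$ a packing and $\det L=\frac43|P|$\\
\hline
translations & $\Lambda=\{(v,\,a(v)-a(0)+2\lambda j):v\in L,\ j\in\mathbb Z\}$\\
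\hline
inversion center & $q=(p,a(p))$\\
\hline
packing fraction & $9/20$\\
\hline
\end{tabular}
\caption{The interlocking-column packing, used when $\kappa<0.52$. The vertical
direction, the point $p\in\mathbb R^2$ and the affine function
$a:\mathbb R^2\to\mathbb R$ are chosen in the proof of Theorem 1.}
\end{table}

We write $|\cdot|$ for area or volume. Given a convex body $K$, a lattice
$\Lambda$ and a point $q$, the \emph{double lattice} consists of the bodies $K+v$
and $2q-K+v$ for $v\in\Lambda$. The translations by $\Lambda$ and the inversion
about $q$ generate a group that acts transitively on these bodies. By convexity,
the interiors of $K$ and $2q-K+v$ meet exactly when $q+v/2$ lies in the interior
of $K$. The double lattice is therefore a packing if and only if
\begin{equation}\label{crit}
K+\Lambda\ \text{is a packing}\qquad\text{and}\qquad
(q+\tfrac12\Lambda)\cap\operatorname{int}K=\emptyset .
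\end{equation}
Its packing fraction is then $2|K|/\det\Lambda$. All of this is invariant under
affine maps.

We use two published results about the plane.
\begin{itemize}
\item[(A)] Every convex disk has a double-lattice packing with packing fraction
at least $\sqrt3/2$ \cite{KK}.
\item[(B)] Every centrally symmetric convex disk has a lattice packing with
packing fraction at least $0.8926$ \cite{Tammela}.
\end{itemize}

\begin{thm}
Every convex body $K\subset\mathbb R^3$ has a double-lattice packing with
packing fraction at least $9/20$.
\end{thm}

\begin{proof}
\emph{Step 1: a nearly symmetric projection.} We show that some orthogonal
projection $P$ of $K$ onto a plane satisfies
\begin{equation}\label{sym}
|P|\ \ge\ \frac{1+\ln2}{2}\,\bigl|\tfrac12(P-P)\bigr| .
\end{equation}

Let $Q$ be a convex disk with perimeter $\ell$. Let $\mu$ be the probability
distribution of the angle $\theta$ of the outer normal at a boundary point chosen
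uniformly by arc length, and put $\rho_k(Q)=\int e^{-ik\theta}\,d\mu$. Since the
boundary is a closed curve, $\rho_1=0$. If $h$ is the support function of $Q$,
then $h+h''=\ell\mu$ as distributions and $|Q|=\frac12\int(h^2-h'^2)\,d\theta$.
The support function of $\frac12(Q-Q)$ is $\frac12(h(\theta)+h(\theta+\pi))$.
Parseval's identity thus gives the classical formulas (see \cite{Groemer})
\begin{equation}\label{hurwitz}
|Q|=\frac{\ell^2}{4\pi}(1-E-O),\qquad
\bigl|\tfrac12(Q-Q)\bigr|=\frac{\ell^2}{4\pi}(1-E),
\end{equation}
where $E$ and $O$ are the sums of $2|\rho_k|^2/(k^2-1)$ over the even and the odd
$k\ge2$, respectively.

We can make $\rho_2$ vanish by passing to the affine image of least perimeter
\cite{Petty}. We recall the argument, because we need this image to vary
continuously. Among positive definite symmetric matrices $M$ of determinant $1$,
some $M_Q$ minimizes the perimeter of $MQ$, since that perimeter is at least
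$4\|M\|$ times the inradius of $Q$. Now stretch any disk by $e^{t/2}$ and
$e^{-t/2}$ along two perpendicular axes, the second at angle $\alpha$. Its
perimeter becomes
\[
\ell\int\sqrt{e^{t}\sin^2(\theta-\alpha)+e^{-t}\cos^2(\theta-\alpha)}\;d\mu(\theta).
\]
This is strictly convex in $t$, so the polar decomposition shows that $M_Q$ is
unique. For the disk $N(Q)=M_QQ$, the derivative at $t=0$ vanishes for every
$\alpha$, which means that $\rho_2(N(Q))=0$. By uniqueness and the bound on
$\|M\|$, the map $N$ is continuous and commutes with rotations.

For an orthonormal pair $(u,e)$ in $\mathbb R^3$, let $P_{u,e}$ be the projection
of $K$ along $u$, written in the basis $(e,u\times e)$. The function
$F(u,e)=\rho_3(N(P_{u,e}))$ is continuous. Rotating $e$ about $u$ through an angle
$\alpha$ multiplies it by $e^{3i\alpha}$. Suppose that $F$ never vanishes. Then
the pairs $(u,e)$ at which $F$ is real and positive form a three-sheeted covering
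of the sphere of vectors $u$. The sphere is simply connected, so this covering has
a continuous section. That section is a continuous unit tangent field on the
sphere, which is impossible.

Hence some projection $P$ has an affine image $Q$ with $\rho_1=\rho_2=\rho_3=0$.
For this $Q$ the functions $1,e^{i\theta},e^{2i\theta},e^{3i\theta}$ are
orthonormal in $L^2(\mu)$. Bessel's inequality, applied to $e^{i(4m+3)\theta}$,
gives
\[
|\rho_{4m}|^2+|\rho_{4m+1}|^2+|\rho_{4m+2}|^2+|\rho_{4m+3}|^2\le1\qquad(m\ge1).
\]
Put $\eta=(1-\ln2)/2$. Since $\eta<5/8$, each of these four terms appears in
$O+\eta E$ with coefficient at most $2/((4m+1)^2-1)$. Therefore
\[
O+\eta E\le\sum_{m\ge1}\frac1{4m(2m+1)}=\eta ,
\]
that is, $1-E-O\ge(1-\eta)(1-E)$. By \eqref{hurwitz} and affine invariance, $P$
satisfies \eqref{sym}.

A lattice $L$ gives a packing of $P$ if and only if
$L\cap\operatorname{int}(P-P)=\{0\}$. The same condition governs $\frac12(P-P)$.
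We have $(1+\ln2)/2>0.8465$ and $0.8465\times0.8926>0.755$. So (B) and
\eqref{sym} provide a lattice $L_0$ such that
\begin{equation}\label{lat}
P+L_0\ \text{is a packing},\qquad \det L_0<|P|/0.755 .
\end{equation}

\emph{Step 2: columns.} Take the direction of projection to be vertical. For
$x\in P$ let $c(x)$ be the length of the vertical chord of $K$ over $x$, and
rescale the vertical axis so that $\max c=1$. The function $c$ is concave. By the
Brunn--Minkowski inequality,
\[
f(s)=\sqrt{|\{x\in P:c(x)\ge s\}|\,/\,|P|}
\]
is concave on $[0,1]$. Also $f(0)=1$ and $f\ge0$, so $f(s)\ge1-s$, and
\begin{equation}\label{kappa}
\kappa:=\frac{|K|}{|P|}=\int_0^1f(s)^2\,ds\ \ge\ \frac13 .
\end{equation}

The vertical integer translates of $K$ form a column of nonoverlapping bodies
inside $P\times\mathbb R$. Erect such columns of $K$ and of $-K$ over the
double-lattice packing of $P$ given by (A). The result is a double-lattice packing
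of $K$ with packing fraction at least $\kappa\sqrt3/2$. This exceeds $9/20$ if
$\kappa\ge0.52$.

From now on assume that $\kappa<0.52$, and put $\lambda=5\kappa/3$. Then
$5/9\le\lambda<13/15$. Dilate $L_0$ to a lattice $L$ with $\det L=\frac43|P|$. By
\eqref{lat}, $P+L$ is a packing. For a point $p\in\mathbb R^2$ and an affine
function $a$ on $\mathbb R^2$, define $\Lambda$ and $q$ as in Table 1.

For every choice of $a$, the arrangement $K+\Lambda$ is a packing. Indeed, bodies
in different columns have nonoverlapping projections, and bodies in the same
column differ by a vertical shift of at least $2\lambda>1$. Moreover,
\[
\frac{2|K|}{\det\Lambda}=\frac{2\kappa|P|}{2\lambda\cdot\frac43|P|}=\frac9{20}.
\]
By \eqref{crit}, it remains to choose $p$ and $a$ so that the set
\[
q+\tfrac12\Lambda=\{(x,\,a(x)+\lambda j):x\in p+\tfrac12L,\ j\in\mathbb Z\}
\]
misses the interior of $K$.

\emph{Step 3: sliding the columns.} Let $x_1,\dots,x_n$ be the points of
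$p+\frac12L$ in the interior of $P$. We claim that a suitable $a$ exists whenever
\begin{equation}\label{good}
c(x_i)\le\lambda\ \text{ for all }i,\qquad\text{and, if }n=4,\qquad
\sum_{i=1}^4c(x_i)\le3\lambda .
\end{equation}

Since $P+L$ is a packing, no two of the $x_i$ are congruent modulo $L$. Hence
$n\le4$. The points of $p+\frac12L$ on a line meet at most two cosets of $L$, so
no three of the $x_i$ are collinear.

The row of inversion centers over $x_i$ has spacing $\lambda$ and must avoid an
open chord of length $c(x_i)\le\lambda$. It does so exactly when
$a(x_i)\in J_i+\lambda\mathbb Z$, where $J_i$ is a closed interval of length
$\lambda-c(x_i)$. If $n\le3$, the points are affinely independent and the values
$a(x_i)$ can be prescribed freely.

If $n=4$, the points satisfy an affine dependence $\sum k_ix_i=0$, $\sum k_i=0$,
unique up to a scalar. We may take the $k_i$ to be integers with greatest common
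divisor $1$. None of them is zero, because no three of the points are collinear.
Numbers $z_1,\dots,z_4$ are the values of an affine function at these points if
and only if $\sum k_iz_i=0$. The closed interval $\sum k_iJ_i$ has length
\[
\sum|k_i|\,(\lambda-c(x_i))\ \ge\ 4\lambda-\sum c(x_i)\ \ge\ \lambda .
\]
So there are $z_i\in J_i$ with $\sum k_iz_i\in\lambda\mathbb Z$. As the $k_i$ have
no common factor, we can add multiples of $\lambda$ to the $z_i$ to make this sum
zero. This proves the claim.

\emph{Step 4: placing the inversion centers.} Define
\[
\varphi(t)=\begin{cases}
0,&t\le\lambda/2,\\
t/\lambda-\frac12,&\lambda/2<t\le\lambda,\\
1,&t>\lambda.
\end{cases}
\]
If $\sum_i\varphi(c(x_i))<1$, then \eqref{good} holds. Indeed, no $c(x_i)$ can
exceed $\lambda$, and for $n=4$ we have
$\sum c(x_i)/\lambda-2\le\sum\varphi(c(x_i))<1$.

Choose $p$ uniformly in a fundamental cell of $\frac12L$, whose area is $|P|/3$.
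The mean of $\sum_i\varphi(c(x_i))$ is
\[
\frac3{|P|}\int_P\varphi(c(x))\,dx\ \le\ 3I(f),\qquad\text{where}\quad
I(f)=\frac12f(\lambda)^2+\frac1\lambda\int_{\lambda/2}^{\lambda}f(s)^2\,ds .
\]
A suitable $p$ therefore exists if $I(f)<1/3$.

\emph{Step 5: the volume estimate.} Suppose instead that $I(f)\ge1/3$. Put
$r=0.51$, and let $g$ be the function that is linear on $[0,\lambda]$ and on
$[\lambda,1]$, with $g(0)=1$, $g(\lambda)=r$ and $g(1)=0$. Direct integration
gives
\[
I(g)=\frac{1+4r+19r^2}{24}=\frac{7.9819}{24}<\frac13,\qquad
\int_0^1g^2=\frac{(1+r)\lambda+r^2}{3}.
\]

We claim that $\int_0^1f^2\ge\int_0^1g^2$. If $f(\lambda)\ge r$, then $f\ge g$
everywhere by concavity. Otherwise, put $D=r^2-f(\lambda)^2>0$ and consider three
intervals.
\begin{itemize}
\item If $f(\lambda/2)<g(\lambda/2)$, then concavity and $f(0)=g(0)$ would give
$f\le g$ on $[\lambda/2,\lambda]$, contradicting $I(f)>I(g)$. So
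$f(\lambda/2)\ge g(\lambda/2)$, and hence $f\ge g$ on $[0,\lambda/2]$.
\item The inequality $I(f)>I(g)$ says that
$\int_{\lambda/2}^\lambda(f^2-g^2)>\lambda D/2$.
\item On $[\lambda,1]$, concavity gives $f(s)\ge f(\lambda)(1-s)/(1-\lambda)$, so
$\int_\lambda^1(f^2-g^2)\ge-(1-\lambda)D/3$.
\end{itemize}
Since $\lambda\ge5/9$, we have $\lambda/2>(1-\lambda)/3$, and the claim follows by
adding the three contributions.

By \eqref{kappa} and $\lambda=5\kappa/3$, we obtain
\[
3\kappa\ \ge\ \frac{151}{60}\,\kappa+0.2601 ,
\]
so $\kappa>0.538$. This contradicts $\kappa<0.52$. Hence $I(f)<1/3$, and the proof
is complete.
\end{proof}

The two constructions in the proof suit different shapes. When $\kappa$ is large,
the body fills much of its column, and the columns can simply stand side by side.
When $\kappa$ is small, only columns of the same orientation are kept apart in
projection. Those of opposite orientation overlap in projection, and the thick
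parts of one fit into the gaps of another.

At most four rows of inversion centers pass over $K$. The three coefficients of
$a$ control three of these rows, and the second condition in \eqref{good} leaves
enough slack to accommodate the fourth. Finding a vacant position by averaging, as
in Step 4, is a classical device of the geometry of numbers. The weight $\varphi$
lets a single average enforce both conditions in \eqref{good}.

\section{Lattice packing of columns}

The projection found in Step 1 also gives a bound for packings with a single body
in the repeating unit.

\begin{thm}
Every convex body $K\subset\mathbb R^3$ has a lattice packing with packing
fraction greater than $1/4$.
\end{thm}

\begin{proof}
Choose the vertical direction and scale as in the proof of Theorem 1, and let
$L_0$ be the lattice in \eqref{lat}. Then $K+(L_0\times\mathbb Z)$ is a packing.
By \eqref{kappa}, its packing fraction is
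$|K|/\det L_0>0.755\,\kappa\ge0.755/3>1/4$.
\end{proof}

The choice of direction matters here. For an arbitrary direction, F\'ary's sharp
planar bound of $2/3$ \cite{Fary} gives only $2/9$, and a tetrahedron projected
along one of its edges shows that this loss can occur. Step 1 shows that no solid
has only nearly triangular projections. Topological obstructions on the sphere of
directions have long been used to study sections and projections of convex bodies,
notably by Gromov \cite{Gromov}. We have not found the inequality \eqref{sym} in
the literature.

\begin{table}
\centering
\begin{tabular}{lll}
Bodies & Arrangement & Lower bound\\
\hline
All convex solids \cite{RS,Smith} & lattice & $0.2153$\\
All convex solids (columns and \cite{Fary}) & lattice & $2/9\approx0.2222$\\
All convex solids (Theorem 2) & lattice & $1/4$\\
All convex solids \cite{BK,KK} & double lattice & $\sqrt3/6\approx0.2887$\\
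All convex solids (Theorem 1) & double lattice & $9/20=0.45$\\
Cones \cite{BK} & translates of $K$ and $-K$ & $9/19\approx0.4737$\\
Centrally symmetric solids \cite{Smith} & lattice & $0.5383$\\
Tetrahedra \cite{KEG} & double lattice & $0.7194$\\
\hline
\end{tabular}
\caption{Packing fractions guaranteed for classes of convex solids. The first row
combines Smith's bound with the Rogers--Shephard inequality $|K-K|\le20|K|$.}
\end{table}

\section{Discussion}

In Table 2 we set our bounds beside the earlier ones. Theorem 1 raises the
fraction of space that an arbitrary convex solid is known to fill by a factor of
more than $1.55$. It uses only two orientations, so the construction applies
unchanged to every affine image of the body.

Our theorems do not determine the least packing fractions, and they do not prove
Ulam's conjecture. Double lattices alone cannot prove that conjecture. The densest
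lattice packing of tetrahedra has packing fraction $18/49$ \cite{Hoylman}, and a
double lattice is a union of two lattice packings. So no double lattice of
tetrahedra exceeds $36/49\approx0.7347$, which is less than $\pi/\sqrt{18}$. The
best possible constant in Theorem 1 thus lies between $9/20$ and $36/49$, and the
one in Theorem 2 lies between $1/4$ and $18/49$.

We do not expect either of our constants to be sharp. Step 4 adds up the weights
of the different rows without using their overlaps, and it uses only the areas of
the level sets of $c$, not their shapes. Whether every convex solid can fill half
of space remains open.

\end{document}
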